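# The transverse filtration on knot contact homology via the argument principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ekholm, Etnyre, Ng and Sullivan proved that the knot contact homology DGA of a transverse link has an invariant double filtration, and computed it from a braid. We give a shorter proof. Two applications of the argument principle show that, for a closed braid, the filtered differential is the homogenization of the unfiltered one with respect to an explicit grading. No holomorphic disk or flow tree has to be located.

## 1. The theorem

### The filtered DGA

We use the conventions of [1, §3]. For $x\in\mathbb R^3$ write $x'=x_1+ix_2$. Let $\xi_0=\ker\alpha_0$, where $\alpha_0=dx_3-x_2\,dx_1+x_1\,dx_2$. As a vector, $\alpha_0(x)=(ix',1)$.

Let $S\subset\mathbb R^3$ be a smooth closed convex surface of revolution about the third axis, symmetric under $y_3\mapsto-y_3$, with flat caps $D_\pm=\{|y'|\le3\delta_0,\ y_3=\pm1\}$. Let $\nu$ be its unit normal. Identify the cosphere bundle $\mathbb R^3\times S$ with $J^1S=T^*S\times\mathbb R$ by
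$$(x,y)\mapsto(q,p,z)=(y,\ x-(x\cdot\nu)\nu,\ x\cdot y).$$
A bar over a subset denotes its projection to $T^*S$. Let $\Lambda_K$ be the conormal lift of a link $K$, and put $H_\pm=\{(x,y):y\in\mathbb R_\pm\alpha_0(x)\}$.

A *disk* means a holomorphic disk $u$ in $T^*S$ with boundary on a projected Legendrian $\overline\Lambda$ and one positive puncture. Its boundary jumps from the lower to the upper end of a Reeb chord $x$ at the positive puncture. It jumps from the upper to the lower ends of chords $x_1,\dots,x_k$ at the negative punctures. Reading the boundary gives a monomial
$$m(u)=\gamma_0x_1\gamma_1\cdots x_k\gamma_k,\qquad \gamma_j\in H_1(\Lambda).$$
The area of $u$ is the action of $x$ minus the total action of the $x_j$.

For a transverse link $K$ in a small ball about the origin, $KC\mathcal A^-(K)$ is freely generated by the chords of $\Lambda_K$ over $R[U,V]$, where $R=\mathbb Z[H_1(\Lambda_K)]$. Its differential is
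$$\partial^-x=\sum_{u\text{ rigid}}\pm\,U^{n_U(u)}V^{n_V(u)}m(u),\qquad n_U(u)=u\cdot\overline H_+,\quad n_V(u)=u\cdot\overline H_-.$$
The permitted almost complex structures are specified in Section 3. Gradings and spin structures are those of [1, 2].

Here $R$ is central. We also use the *noncommutative version* of [2], in which $R$ does not commute with the chords. The variables $U,V$ are always central.

### The formula

Let $\beta$ be a braid on $n$ strands, and let $\alpha(i)$ be the component of its closure containing strand $i$. Component $k$ has meridian $\mu_k$, zero-framed longitude $\lambda_k$ and writhe $\operatorname{wr}(k)$. Put $L_i=\lambda_k\mu_k^{\operatorname{wr}(k)}$ if $i$ is the first strand of component $k$, and $L_i=1$ otherwise. Let $L=\operatorname{diag}(L_i)$.

Take generators $a_{ij},b_{ij}$ for $i\ne j$ and $c_{ij},e_{ij}$ for all $i,j$, of degrees $0,1,1,2$ respectively. Introduce auxiliary units $\tilde\mu_i$. The automorphism $\phi_{\sigma_k}$ exchanges $\tilde\mu_k$ and $\tilde\mu_{k+1}$. For $i\neq k,k+1$ it acts by
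$$\begin{aligned}
a_{k,k+1}&\mapsto-a_{k+1,k}, & a_{k+1,k}&\mapsto-\tilde\mu_ka_{k,k+1}\tilde\mu_{k+1}^{-1},\\
a_{i,k+1}&\mapsto a_{ik}, & a_{ik}&\mapsto a_{i,k+1}-a_{ik}a_{k,k+1}\quad(i<k),\\
a_{k+1,i}&\mapsto a_{ki}, & a_{ik}&\mapsto a_{i,k+1}-a_{ik}\tilde\mu_ka_{k,k+1}\tilde\mu_{k+1}^{-1}\quad(i>k+1),\\
a_{ki}&\mapsto a_{k+1,i}-a_{k+1,k}a_{ki},
\end{aligned}$$
and it fixes the other generators. Composition defines $\phi_\beta$, and a permutation $\pi$ with $\phi_\beta(\tilde\mu_i)=\tilde\mu_{\pi i}$. Add a strand $0$ and define invertible matrices by
$$\phi_\beta(a_{i0})=\sum_j\Phi^L_{ij}a_{j0},\qquad \phi_\beta(a_{0j})=\sum_ia_{0i}\Phi^R_{ij}.$$
Then set $\tilde\mu_i=\mu_{\alpha(i)}$.

Let $\mathbf A_+$ be upper triangular, with entries $a_{ij}$ and diagonal $1$. Let $\mathbf A_-$ be lower triangular, with entries $a_{ij}\mu_{\alpha(j)}$ and diagonal $\mu_{\alpha(i)}$. Define $\mathbf B_\pm$ likewise from the $b_{ij}$, with zero diagonal. Put $\mathbf A=\mathbf A_++\mathbf A_-$, $\mathbf B=\mathbf B_++\mathbf B_-$, $\mathbf C=(c_{ij})$ and $\mathbf E=(e_{ij})$. The formula is
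$$\begin{aligned}
\partial^-\mathbf A&=0,\\
\partial^-\mathbf B&=-L^{-1}\mathbf AL+\Phi^L\mathbf A\Phi^R,\\
\partial^-\mathbf C&=(\mathbf A_++V\mathbf A_-)L+(U\mathbf A_++\mathbf A_-)\Phi^R,\\
\partial^-\mathbf E&=(\mathbf B_++V\mathbf B_-)(\Phi^R)^{-1}+(U\mathbf B_++\mathbf B_-)L^{-1}-\Phi^L\mathbf CL^{-1}+L^{-1}\mathbf C(\Phi^R)^{-1}.
\end{aligned}\tag{1}$$

**Theorem** ([1, Theorems 1.1 and 1.3]). *Let $K$ be a transverse link in $(\mathbb R^3,\xi_0)$.*

*(a) The stable tame isomorphism type of $(KC\mathcal A^-(K),\partial^-)$ over $R[U,V]$, and hence its homology, is a transverse isotopy invariant.*

*(b) If $K$ is represented by the braid $\beta$, this type is represented by (1).*

### Earlier work and what is new

To my knowledge, [1] contains the only previous proof of the whole theorem. Ng [3] proves Markov invariance of the combinatorial DGA for knots, in outline for the full DGA, and does not treat the holomorphic one. Berest, Eshmatov and Yeung [8] explain Markov invariance of the unfiltered theory up to quasi-equivalence. Webster and Zaimi [9] give a skein model for the abelianized degree-zero topological invariant.

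The proof of (b) in [1] makes the front of the unknot generic, and lists six rigid flow trees and four one-parameter families. It computes intersections with $\overline H_\pm$ using $C^1$-convergence of disks to flow trees. It then imports a term-by-term description of where the disks of an arbitrary braid lie [1, Theorem 4.6].

The new proof uses none of these steps. One winding number computes $n_V-n_U$ from the monomial of a disk. A second shows that $n_U+n_V\le1$. Together they determine both exponents. An algebraic comparison then removes any need for $\overline H_\pm$ to be complex in the model used for the unfiltered computation.

Like [1], we cite the foundations of Legendrian contact homology and the unfiltered computation [2], which is the case $U=V=1$. Neither concerns transverse links. No lemma of [1] is assumed. Our proof of (a) is a condensed form of the bifurcation argument in [1], and I claim no new idea there.

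That the exponents are homological is observed in [1, §3.7]. The function $G$ below is locally the standard conic fibration, familiar from disk counts on Clifford and Chekanov tori [12].

## 2. Cited results

Almost complex structures are compatible with the symplectic form, standard near infinity, and adapted at double points as in [6]. *Regular* means that the moduli spaces of dimension at most one are transversely cut out. This can be arranged by a small perturbation near $\overline\Lambda$ [6, Proposition 2.3].

**Monotonicity** [11, Proposition 4.3.1]. A nonconstant holomorphic curve through the centre of a small ball, with no boundary in that ball, has area bounded below. The positive bound depends only on the radius and on a $C^0$ bound for $J$.

**Theorem A** (bifurcations; [4, §§2, 10], [5, §4], [6, §2]). *A regular pair $(\Lambda,J)$ has $\partial^2=0$. A path $(\Lambda_t,J_t)$ between regular pairs can be perturbed slightly near $\overline\Lambda_t$ so that the DGA changes by finitely many moves of two kinds.*

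- *Slide. The differential is conjugated by $x\mapsto x+k\,m(u)$. Here $k\in\mathbb Z$, and $u$ is a $J_t$-disk with positive puncture $x$ and $|m(u)|=|x|$.*
- *Birth or death. On one side there are two extra chords $x,y$ whose action difference tends to zero. The element $\partial x$ is a unit multiple of $y$ plus terms in shorter chords. The DGA on the other side is the quotient by $(x,\partial x)$.*

*If $\Lambda_t$ is constant, it suffices to perturb $J_t$, and only slides occur.*

These identities come from gluing and compactness, which respect relative homology classes and the classes of boundary arcs. They therefore hold in the noncommutative version, and with disks weighted by their relative homology classes. See [2, §2.3] and [7, Remark 2.2 and Theorem 2.3] for these coefficient systems.

For the next statement use the round sphere in place of $S$. Let $O$ be a counterclockwise round circle about the origin in $\{x_3=0\}$, and let $T$ be its conormal torus. The radii do not matter, since changing them only rescales $(p,z)$.

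**Theorem B** (the unfiltered formula; [2, Theorem 1.1], in the model of [2, §§3–5]). *Let $\mathcal N$ be a neighbourhood of $T$. There is a perturbation $T'\subset\mathcal N$ with two chords $c,e$, cut into a square $Q$ by a meridian and a longitude, with the following property.*

*If $K$ is the closure of $\beta$ and is close to $O$, then $\Lambda_K$ is Legendrian isotopic in $\mathcal N$ to surfaces $\Lambda_\eta$ that are $n$-sheeted over $T'$ and converge to $T'$ as $\eta\to0$. There are regular structures $J_\eta$, bounded in $C^0$, such that the following hold for small $\eta$.*

1. *The chords $a_{ij},b_{ij}$ join two sheets over one point of $Q$. The remaining chords $c_{ij},e_{ij}$ converge to $c,e$. The upper and lower ends of $a_{ij},b_{ij},c_{ij},e_{ij}$ lie on sheets $(i,j)$, $(\pi i,\pi j)$, $(i,\pi j)$, $(\pi i,j)$ respectively.*
2. *Homology classes are read from the cuts. Crossing the meridian cut positively from sheet $i$ leads to sheet $\pi i$ and contributes $L_i$. Crossing the longitude cut positively on sheet $i$ contributes $\mu_{\alpha(i)}$.*
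3. *The noncommutative differential $\partial$ of $(\Lambda_\eta,J_\eta)$ is (1) with $U=V=1$.*

Items 1 and 2 only fix the meaning of the symbols. We number the sheets continuously over $Q$, including across the braiding region, which accounts for $\pi$. The longitude called $\lambda_k$ in [2, Theorem 1.1] is parallel to $O$, and is our $\lambda_k\mu_k^{\operatorname{wr}(k)}$. The identity $\Phi^L\mathbf A\Phi^R=\phi_\beta(\mathbf A)$ of [2, §2.6] gives
$$\partial b_{ij}=-L_i^{-1}a_{ij}L_j+\phi_\beta(a_{ij}).\tag{2}$$

## 3. Invariance

Let $J_0$ be the almost complex structure induced by the metric of $S$. Over the caps it has holomorphic coordinates $q_j+ip_j$, $j=1,2$. Put $W=\{|p|<2\delta_0\}$ and define functions on $T^*S$ by
$$f=q'-iq_3p',\qquad g_\pm=(q_1+ip_1)\mp i(q_2+ip_2),\qquad G=g_+g_-.$$
Then $g_+=\overline{q'-ip'}$ and $g_-=q'+ip'$. Hence
$$f=\overline{g_+}\ \text{ over }D_+,\qquad f=g_-\ \text{ over }D_-.\tag{3}$$

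**Lemma 1.** *Inside $W$, all zeros of $f$ and $G$ lie over the caps, and $\overline H_\pm$ is the zero set of $g_\pm$ over $D_\pm$. If $K\subset\{|x|<\delta_0\}$ is transverse, then $f\ne0$ on $\Lambda_K$.*

*Proof.* Since $|q_3|\le1$, a zero of $f$ or $G$ in $W$ has $|q'|\le|p'|<2\delta_0$. Over the caps $p'=x'$, so $f=0$ says exactly that $y=y_3\alpha_0(x)$. Such a covector is not conormal to a transverse link.

It remains to see that $\overline H_\pm\cap W$ lies over the caps. On $H_\pm$ we have $y'=iy_3x'$. Since $\nu'$ is parallel to $y'$, it is perpendicular to $x'$. Thus $|p'|\ge|x'|\ge|y'|$. ∎

By monotonicity there is $\hbar>0$ such that a $J_0$-curve crossing the shell $\delta_0\le|p|\le2\delta_0$ has area at least $\hbar$. Call a Legendrian *allowed* if it lies in
$$\{|p|<\delta_0,\ |z|<\hbar/2,\ f\ne0\}.\tag{4}$$
Call $J$ *allowed* if it equals $J_0$ on $\{|p|\ge\delta_0\}$ and near $\overline H_\pm$. These structures form a path-connected space. Conormal lifts of transverse links in a sufficiently small fixed ball are allowed. This is the setting of [1].

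For an allowed pair, every disk has area less than $\hbar$, so it lies in $W$. By Lemma 1, $n_U$ and $n_V$ count zeros of holomorphic functions and are nonnegative. They are also additive functions of the relative homology class. Thus $\partial^-$ is defined over $R[U,V]$, and Theorem A applies to it.

**Proposition 2.** *A path of allowed pairs with regular endpoints induces a stable tame isomorphism over $R[U,V]$.*

*Proof.* A slide is $x\mapsto x+kU^{n_U(u)}V^{n_V(u)}m(u)$, which is elementary over $R[U,V]$.

At a birth or death, the disks from $x$ to $y$ have arbitrarily small area. They miss $\overline H_\pm$ by monotonicity. So the coefficient of $y$ in $\partial^-x$ is a unit, and after changing the generator $y$ we have $\partial^-x=y$.

Now use Chekanov's cancellation argument [10]. Treat the other generators $g$ in order of action, and suppose the differentials of the earlier ones do not involve $x,y$. Together with $x,y$, these earlier generators generate a stabilization. In it the ideal $(x,y)$ is an acyclic direct summand. The component of $\partial^-g$ in this ideal is a cycle, so it equals $\partial^-g'$ for some $g'$ in the ideal. Replace $g$ by $g-g'$. At the end, the DGA is a stabilization of its quotient by $(x,y)$. ∎

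*Proof of (a).* The dilations $(x',x_3)\mapsto(tx',t^2x_3)$, $0<t\le1$, preserve $\xi_0$ and map the small ball into itself. Given a transverse isotopy between two links in that ball, shrink the first link, run the shrunken isotopy, and expand again. This isotopy stays in the ball, so Proposition 2 applies. ∎

## 4. Two winding numbers

We first move Theorem B to $J^1S$. Choose an isotopy $\kappa_t:S\to\mathbb R^3$ through convex surfaces, from the inclusion to a diffeomorphism onto a round sphere. Take it to respect the symmetries of $S$ and to move the caps only vertically.

The generating families $x\cdot\kappa_t(y)$, $x\in K$, give a Legendrian isotopy in $J^1S$ from $\Lambda_K$ to the round conormal lift. For $K=O$ this isotopy is constant over the caps. It is therefore allowed if the radius $r$ of $O$ is small and $K$ is $C^1$-close to $O$. From now on we regard $T$ as lying in $J^1S$, using $\kappa_1$.

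By symmetry, the points of $T$ corresponding to $re^{is}\in O$ satisfy
$$q'=\rho e^{is},\qquad p'=\tau e^{is},$$
where $\rho,\tau$ are real and $\tau=r$ over the caps. So on $T$,
$$f=(\rho-iq_3\tau)e^{is},\qquad G=(\rho+i\tau)^2.$$

Since $\tau>0$ wherever $\rho=0$, deforming $\tau$ linearly to $1$ creates no zeros of $f$. A positive meridian runs from the north pole through $\rho>0$ to the south pole, and back through $\rho<0$. Hence **$f$ has degree one on both the longitude and the meridian of $T$.**

For the same reason, $\rho+i\tau$ avoids the nonpositive imaginary axis. So $\frac1{2\pi}\arg G$ has a continuous real branch $\vartheta$ on all of $T$. The chords of $T$ lie over the equator and have $\tau=0$. Their upper ends have $\rho>0$ and their lower ends have $\rho<0$. Thus we may take **$\vartheta=0$ at upper ends and $\vartheta=1$ at lower ends.**

Choose a tubular neighbourhood $\mathcal N$ of $T$ whose closure lies in (4) and misses $\{G=0\}$, and extend $\vartheta$ over it. If $\mathcal N$ is thin enough, compactness shows that every chord of a Legendrian in $\mathcal N$ is of one of two kinds.

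- It is *short*: its ends are close together, and $\vartheta$ agrees at them.
- It is *long*: it is close to a chord of $T$, and $\vartheta$ is larger by $1$ at its lower end.

The differences are exactly $0$ and $1$ because $G$ takes the same value at both ends. All long chords have nearly the same action.

**Lemma 3.** *Let $\Lambda\subset\mathcal N$, and let $J'$ be allowed and equal to $J_0$ near $\{G=0\}$. If a disk $u$ has $N_+$ long positive and $N_-$ long negative punctures, then*
$$n_V(u)-n_U(u)=\operatorname{wind}(f\circ\partial u),\qquad 0\le n_U(u)+n_V(u)\le N_+-N_-\le1.$$

*Proof.* The equality is the argument principle applied to (3).

The function $G\circ u$ is holomorphic near its zeros. These include the zeros counted by $n_U$ and $n_V$, with multiplicity. Hence $n_U+n_V\le\operatorname{wind}(G\circ\partial u)$.

The winding number of a loop is the sum of the signed downward jumps of any piecewise continuous branch of $\frac1{2\pi}\arg$. Along $\partial u$, the branch $\vartheta$ drops by $1$ at a long positive puncture and rises by $1$ at a long negative one. It is continuous elsewhere. So the winding number is $N_+-N_-$. ∎

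## 5. Homogenization

Take $\Lambda=\Lambda_\eta$ with $\eta$ small, and use the noncommutative algebra $\mathcal A$ in this section and the next.

We define a grading $w$, the *weight*. Let $n_k$ be the number of strands of component $k$. Put $w(\mu_k)=1$ and $w(\lambda_k\mu_k^{\operatorname{wr}(k)})=n_k$. The numbers $w(L_i)-1$ sum to zero on each cycle of $\pi$, so there are integers $v_i$ with
$$w(L_i)=1+v_i-v_{\pi i}.\tag{5}$$

Choose a branch of $\frac1{2\pi}\arg f$ on $Q$. Let $k_c$ and $k_e$ be its differences, upper end minus lower end, at $c$ and $e$. These are integers independent of the braid. Transfer the branch to the sheets of $\Lambda_\eta$ over $Q$, add $v_i$ on sheet $i$, and call the result $\theta$.

Define the weight of a chord to be $\theta$ at its upper end minus $\theta$ at its lower end. By Theorem B(1),
$$\begin{aligned}
w(a_{ij})&=v_i-v_j, & w(c_{ij})&=v_i-v_{\pi j}+k_c,\\
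w(b_{ij})&=v_{\pi i}-v_{\pi j}, & w(e_{ij})&=v_{\pi i}-v_j+k_e.
\end{aligned}$$
Since $f$ has degree one in both directions, $\theta$ drops by $w(L_i)$ or $w(\mu_{\alpha(i)})$ at the positive crossings in Theorem B(2). Summing the jumps of $\theta$ gives
$$\operatorname{wind}(f\circ\partial u)=w(m(u))-w(x)\tag{6}$$
for every disk with positive puncture $x$, for any almost complex structure.

Call a differential on $\mathcal A$ *balanced* if it is a sum of derivations
$$\partial=d+\psi_{-1}+\psi_0+\psi_1,$$
where $d$ preserves both the weight and the number of long letters, while $\psi_k$ removes one long letter and raises the weight by $k$. Its *homogenization* is
$$\partial^{\rm hom}=d+U\psi_{-1}+\psi_0+V\psi_1.$$
This is again a differential. Indeed, $\partial^2=0$ gives $d^2=0$ and $d\psi_k+\psi_kd=0$, and each $\psi_j\psi_k$ vanishes on generators.

**Proposition 4.** *For a regular $J'$ as in Lemma 3, the unfiltered differential $\partial'$ is balanced, and the filtered differential is $(\partial')^{\rm hom}$.*

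*Proof.* By Lemma 3, a disk with $N_+=N_-$ has $(n_U,n_V)=(0,0)$. Any other disk has $N_+=1$ and $N_-=0$, and $(n_U,n_V)$ is $(1,0)$, $(0,0)$ or $(0,1)$. By (6), these three cases change the weight by $-1$, $0$ and $1$. ∎

**Proposition 5.** *The differential $\partial$ of Theorem B is balanced, and $\partial^{\rm hom}$ is (1).*

*Proof.* To find $k_c$ and $k_e$, take $n=1$. Then
$$\partial c=(1+\mu)(1+\lambda),\qquad \partial e=\lambda^{-1}c-c\lambda^{-1}.$$
No monomial has the degree of $c$ or $e$ and smaller action than that chord. So there are no slides, and $\partial=\partial'$ is balanced. The first equation has weight changes $-k_c$, $1-k_c$ and $2-k_c$, which forces $k_c=1$. The second then gives $k_e=0$.

For general $\beta$, a *path from $i$ to $j$* is a monomial $a_{ii_1}a_{i_1i_2}\cdots a_{i_lj}$ with powers of meridians inserted, of total exponent zero. The empty product is permitted when $i=j$. A path has weight $v_i-v_j$.

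The element $\phi_\beta(a_{ij})$ is an integer combination of paths from $\pi i$ to $\pi j$. This is clear for $\sigma_k^{\pm1}$ and is preserved by composition. By (2) and (5), $\partial$ therefore preserves the weight of $b_{ij}$. It also follows that
$$w(\Phi^L_{ij})=v_{\pi i}-v_j,\qquad w(\Phi^R_{ij})=v_i-v_{\pi j},\qquad w\big((\Phi^R)^{-1}_{ij}\big)=v_{\pi i}-v_j.$$
The last equality holds because the inverse of a graded isomorphism is graded.

In each remaining matrix product the $v_i$ telescope, and we obtain the following weight changes.

| Weight change | Terms of $\partial\mathbf C$ | Terms of $\partial\mathbf E$ |
|---|---|---|
| $-1$ | $\mathbf A_+\Phi^R$ | $\mathbf B_+L^{-1}$ |
| $+1$ | $\mathbf A_-L$ | $\mathbf B_-(\Phi^R)^{-1}$ |
| $0$ | all others | all others |

Multiplying the first row by $U$ and the second by $V$ gives (1). ∎

## 6. Changing the almost complex structure

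Propositions 4 and 5 concern different structures, $J'$ and $J_\eta$. It remains to compare the two homogenizations. Let $\mathcal S\subset\mathcal A$ be generated by $R$ and the short chords $a_{ij},b_{ij}$, with the differential $d$ given by (2).

**Lemma 6.** $H_1(\mathcal S,d)=0$.

This is the usual contraction of a mapping telescope; compare the homotopy braid closures of [8]. It is the reason for using noncommutative coefficients.

*Proof.* Use the generators $\tilde b_{ij}=-L_ib_{ij}L_j^{-1}$. Then $d=d_0+d_1$, where
$$d_0\tilde b_{ij}=a_{ij},\qquad d_1\tilde b_{ij}=-L_i\phi_\beta(a_{ij})L_j^{-1}.$$
Let $\ell$ be the grading that agrees with $w$ on the $a_{ij},b_{ij},L_i$ and vanishes on meridians. Both $d_0$ and $d_1$ preserve $\ell$.

In a monomial, define the *level* of a letter $a_{ij}$ or $\tilde b_{ij}$ to be $v_i$ plus the $\ell$-degree of everything to its left. Then $d_0$ preserves levels. By (5) and the path description of $\phi_\beta$, each term of $d_1$ replaces a $\tilde b$ of level $k$ by fewer than $M$ letters $a$ of level $k+1$, for a fixed integer $M\geq2$. The other levels are unchanged.

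Given a cycle $y$ of degree one, choose $k_0$ above all its levels. Work in the subcomplex in which the $\tilde b$'s have level $<k_0$ and the $a$'s have level $\le k_0$. Give a monomial the *size* $\sum M^{k_0-\text{level}}$, summed over its letters. This is a nonnegative integer, and $d_1$ lowers it.

Define $\chi$ on a monomial by looking at its first letter of level $<k_0$. If that letter is $a_{ij}$, replace it by $\tilde b_{ij}$. In all other cases set $\chi=0$. Then $\chi$ preserves size, and $d_0\chi+\chi d_0=1$ in positive degrees. Hence
$$y-d\chi y=-(d_1\chi+\chi d_1)y$$
is a homologous cycle of smaller maximal size. Iteration ends at zero. ∎

**Proposition 7.** *For small $\eta$ there is a regular $J'$ as in Lemma 3 such that $\partial^{\rm hom}$ and $(\partial')^{\rm hom}$ are tamely isomorphic on $\mathcal A[U,V]$.*

*Proof.* Choose $J'$, and a generic path from $J_\eta$ to $J'$, bounded in $C^0$ independently of $\eta$. This is possible because the compatible structures on each tangent space form a contractible space.

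By monotonicity there is $\varepsilon>0$, independent of $\eta$, such that every disk along the path of area less than $\varepsilon$ misses $\{f=0\}$. By (6), such a disk preserves weight. Take $\eta$ so small that the short chords have action less than $\varepsilon$, and the actions of the $c_{ij}$ differ by less than $\varepsilon$.

Theorem A gives a composite $F$ of slides with $F\partial=\partial'F$. In a slide $x\mapsto x+k\,m$, the monomial $m$ has less action than $x$, and so has no more long letters than $x$. Suppose $x$ is of type $a$, $b$ or $c$, and $m$ has as many long letters as $x$. For degree reasons any long letter of $m$ is of type $c$. The disk then has area less than $\varepsilon$, so $w(m)=w(x)$. Composing slides, we obtain:

(∗) For $x$ of type $a$, $b$ or $c$, the terms of $F(x)$ with as many long letters as $x$ have weight $w(x)$.

*Step 1: arrange that $d=d'$.* For each generator $x$, let $F_0(x)$ be the part of $F(x)$ with the same weight and number of long letters as $x$. It equals $x$ plus terms of smaller action. So $F_0$ is a tame automorphism preserving both gradings.

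Take the part of $F\partial x=\partial'Fx$ with the same two gradings as $x$. Since $dx$ involves only letters $a,b,c$, property (∗) gives $F_0dx=d'F_0x$.

Replace $\partial'$ by $F_0^{-1}\partial'F_0$ and $F$ by $F_0^{-1}F$. This conjugates $(\partial')^{\rm hom}$ by $F_0$. Now $d'=d$, the map $F$ fixes $\mathcal S$, and $F(c)=c+h(c)$ with $h(c)\in\mathcal S$ for each $c=c_{ij}$.

*Step 2: the generators $c$.* Let $h_k(c)$ be the part of $h(c)$ of weight $w(c)+k$. Splitting $F\partial c=\partial'Fc$ by weight gives
$$\psi_kc=\psi'_kc+dh_k(c),\qquad k=-1,0,1.$$
Define $\Theta$ to be the identity on $\mathcal S$, and put
$$\Theta(c)=c+Uh_{-1}(c)+h_0(c)+Vh_1(c).$$
Then $\Theta\partial^{\rm hom}=(\partial')^{\rm hom}\Theta$ on the subalgebra generated by $\mathcal S$ and the $c_{ij}$.

*Step 3: the generators $e$.* For $e=e_{ij}$ put
$$y=\Theta(\partial^{\rm hom}e)-(\partial')^{\rm hom}e.$$
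The terms containing a long letter cancel because $d=d'$. So $y$ is a degree-one element of $\mathcal S[U,V]$. It is a cycle, by Step 2 and because both homogenizations square to zero. By Lemma 6, $y=dy'$ for some $y'\in\mathcal S[U,V]$. Set $\Theta(e)=e+y'$.

Now $\Theta$ intertwines the two homogenizations on every generator. It is tame, since it only adds elements of $\mathcal S[U,V]$ to long generators. ∎

## 7. Proof of (b)

Represent $K$ by the closure of $\beta$, close to the small circle $O$. By Section 4 and Theorem B, $\Lambda_K$ is isotopic to $\Lambda_\eta$ through allowed Legendrians. By Proposition 2, we may therefore compute $KC\mathcal A^-(K)$ from the pair $(\Lambda_\eta,J')$ of Proposition 7.

The noncommutative filtered differential of this pair is $(\partial')^{\rm hom}$, by Proposition 4. It is tamely isomorphic to $\partial^{\rm hom}$ by Proposition 7, and $\partial^{\rm hom}$ is (1) by Proposition 5. Making $R$ central takes this isomorphism to a tame isomorphism over $R[U,V]$. ∎
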